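\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\oD}{\overline{\Delta}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Arf}{Arf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title{Transvections and Codes in Johnson Graphs\\ From Symplectic Actions on Quadratic Forms}
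\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code in a Johnson graph is \emph{$X$-strongly incidence-transitive} if the group $X$ is transitive on the codewords and the stabiliser of a codeword $\Delta$ is transitive on pairs consisting of a point inside $\Delta$ and a point outside it. Bamberg, Devillers, Ioppolo and Praeger classified these codes for $X=\Sp_{2n}(2)$, acting on the quadratic forms of one type, when a codeword stabiliser is geometric. We give a short proof of their theorem which uses only linear algebra and the orbit-counting lemma. The main observation is that the nonzero vectors whose transvections lie outside a codeword stabiliser form a single orbit of that stabiliser. Combined with McLaughlin's theorem on groups generated by transvections, this observation also removes the geometric hypothesis: there are exactly two further codes, both with $n=4$.

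\medskip\noindent{\it Keywords:}\quad codes in graphs; Johnson graphs; finite symplectic groups; transvections; strongly incidence-transitive.

\medskip\noindent{\it MSC Classification:}\quad 05E18; 20B25; 94B25
\end{abstract}

\section{Introduction}\label{intro}

Let $\mathcal V$ be a finite set and let $1<k<|\mathcal V|-1$. The vertices of the \emph{Johnson graph} $J(\mathcal V,k)$ are the $k$-subsets of $\mathcal V$, two of them being adjacent when they share $k-1$ points. A \emph{code} is a nonempty set $\Gamma$ of vertices, and its members are \emph{codewords}. For $\Delta\subseteq\mathcal V$ we put $\oD=\mathcal V\setminus\Delta$. The following notion is due to Liebler and Praeger \cite{LP}.

\begin{definition}
Let $X\leq\Sym(\mathcal V)$. A code $\Gamma$ in $J(\mathcal V,k)$ is \emph{$X$-strongly incidence-transitive} if $\Gamma$ is an $X$-orbit and, for $\Delta\in\Gamma$, the setwise stabiliser $X_\Delta$ is transitive on $\Delta\times\oD$.
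\end{definition}

When $X$ is primitive, such a code can exist only if $X$ is $2$-transitive \cite{LP}. The $2$-transitive groups were treated by Liebler and Praeger \cite{LP}, Neunh\"offer and Praeger \cite{NP} and Durante \cite{Dur}, with the exception of the symplectic groups acting on quadratic forms. That case was posed as \cite[Problem 2]{LP}. It is the subject of Ioppolo's thesis \cite{Iop} and of the paper \cite{BDIP} by Bamberg, Devillers, Ioppolo and Praeger; see also the survey \cite{Pra}.

Throughout, $V=\F_2^{2n}$ carries a symplectic form $B$ with isometry group $X=\Sp_{2n}(2)$. We write $\Q$ for the set of quadratic forms on $V$ with polar form $B$, and $\Q^\epsilon$ for those of type $\epsilon\in\{+,-\}$. Signs are identified with $\pm1$, so that $|\Q^\epsilon|=2^{n-1}(2^n+\epsilon)$. The actions of $X$ on $\Q^+$ and $\Q^-$ are the \emph{Jordan--Steiner actions}. The inequality $1<k<|\Q^\epsilon|-1$ forces $n\geq2$, which we assume from now on. The restriction of $\phi\in\Q$ to a subspace $U$ is denoted by $\phi_U$. Two families of codes in $J(\Q^\epsilon,k)$ were found in \cite{BDIP}.

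\begin{constr}\label{nd}
Let $1\leq d\leq n-1$ with $(n,d,\epsilon)\neq(2,1,+)$, and let $\epsilon'\in\{+,-\}$. The codewords of $\Gamma(n,d,\epsilon,\epsilon')$ are the sets
\[
\Delta^{\epsilon'}(U)=\{\phi\in\Q^\epsilon\mid \phi_U\text{ has type }\epsilon'\},
\]
where $U$ runs over the nondegenerate subspaces of dimension $2d$. Here $k=2^{n-2}(2^d+\epsilon')(2^{n-d}+\epsilon\epsilon')$.
\end{constr}

\begin{constr}\label{ti}
Let $1\leq d\leq n$ with $(d,\epsilon)\neq(n,-)$, and let $\delta\in\{0,1\}$. The codewords of $\Gamma(n,d,\epsilon,\delta)$ are the sets $\Delta^\delta(U)$, where $U$ runs over the totally-isotropic subspaces of dimension $d$ and
\[
\Delta^0(U)=\{\phi\in\Q^\epsilon\mid\phi_U=0\},\qquad \Delta^1(U)=\{\phi\in\Q^\epsilon\mid\phi_U\neq0\}.
\]
Here $k=2^{n-1}(2^{n-d}+\epsilon)$ if $\delta=0$, and $k=2^{2n-d-1}(2^d-1)$ if $\delta=1$.
\end{constr}

In Construction~\ref{ti} the map $\phi_U$ is linear, so $\phi\in\Delta^\delta(U)$ exactly when the zeros of $\phi$ in $U$ form a subspace of dimension $d-\delta$. This is the description used in \cite{BDIP}.

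As in \cite{BDIP}, a subgroup of $X$ is \emph{geometric} if it lies in a maximal subgroup from one of the Aschbacher classes $\C_1$--$\C_8$. For $\Sp_{2n}(2)$ only the classes in Table~\ref{tab} occur \cite[Table 3.5.C]{KL}. Our purpose is to give a short proof of the main theorem of \cite{BDIP}.

\begin{theorem}[Main Theorem]\label{main}
Let $\Gamma$ be an $X$-strongly incidence-transitive code in $J(\Q^\epsilon,k)$, where $X=\Sp_{2n}(2)$ and $1<k<|\Q^\epsilon|-1$. If the stabiliser of a codeword is geometric, then $\Gamma$ is one of the codes of Construction~\ref{nd} or Construction~\ref{ti}.
\end{theorem}

The same method settles \cite[Problem 2]{LP} completely.

\begin{theorem}\label{full}
For $X=\Sp_{2n}(2)$ and $1<k<|\Q^\epsilon|-1$, the $X$-strongly incidence-transitive codes in $J(\Q^\epsilon,k)$ are precisely those of Constructions~\ref{nd} and~\ref{ti} and the two codes of Construction~\ref{ten}. The last two have $n=4$, $\epsilon=+$ and $k\in\{10,126\}$.
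\end{theorem}

\begin{remark}
Some comments on the proofs and their sources are in order.
\begin{enumerate}[(a)]
\item The only earlier proof of Theorem~\ref{main} known to us is that of \cite{BDIP}. For each irreducible class it finds orbits or suborbits of the maximal subgroup on forms and eliminates the surviving cases one at a time. It uses field reduction, calculations over $\F_4$ and $\F_8$, factorisations of $X$, and results of \cite{LP} on projective spaces. None of these is needed here, and no result of \cite{BDIP} is assumed.
\item The new ingredient is Lemma~\ref{key}. The differences between forms in $\Delta$ and forms in $\oD$ make up one $X_\Delta$-orbit of vectors, and every other nonzero vector is the centre of a transvection in $X_\Delta$. This disposes of $\C_2$ and $\C_3$ in a few lines each. For $\C_8$ we evaluate $B$ on pairs from $\Delta\times\oD$.
\item The affine structure of $\Q$ and the action of transvections on it are classical; see \cite[Section 7.7]{DM}. Lemma~\ref{count} is the easy half of a known equality of permutation characters \cite{GPS,Ing}. Lemma~\ref{parts} is a variant of \cite[Lemma 4.1]{BDIP}, and the passage to $U^*$ in Theorem~\ref{thm:ti} follows \cite[Section 5.3]{BDIP}. We claim no novelty for Construction~\ref{ten}: as we recall, it occurs in \cite{Iop}, which we have not been able to consult.
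\end{enumerate}
\end{remark}

Sections~\ref{background} and~\ref{JS} collect standard facts about forms, and Section~\ref{sit} contains two lemmas on codeword stabilisers. Reducible and irreducible stabilisers are treated in Sections~\ref{red} and~\ref{irred}, and Theorem~\ref{main} is deduced in Section~\ref{proof}. Section~\ref{nongeom}, on which nothing earlier depends, proves Theorem~\ref{full}.

\begin{table}[ht]
\centering
\begin{tabular}{cp{0.8\textwidth}}
\toprule
Class & Object preserved\\
\midrule
$\C_1$ & a nonzero proper subspace, nondegenerate or totally-isotropic\\
$\C_2$ & an orthogonal decomposition $V=V_1\perp\dots\perp V_t$ into $t\geq2$ nondegenerate subspaces of equal dimension\\
$\C_3$ & a $b$-spread, that is, a set of $b$-dimensional subspaces covering each nonzero vector exactly once, where $b$ is a prime dividing $n$\\
$\C_8$ & a quadratic form in $\Q$\\
\bottomrule
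\end{tabular}
\caption{What the geometric maximal subgroups of $\Sp_{2n}(2)$ preserve.}\label{tab}
\end{table}

\section{Background on bilinear and quadratic forms}\label{background}

The members of $\Q$ are the maps $\phi:V\to\F_2$ with $\phi(x+y)=\phi(x)+\phi(y)+B(x,y)$. Such a map is determined by its values on a symplectic basis $e_1,f_1,\dots,e_n,f_n$, and these values may be chosen freely. The type of $\phi$ is $(-1)^{\Arf(\phi)}$, where the \emph{Arf invariant}
\begin{equation}\label{arf}
\Arf(\phi)=\sum_{i=1}^n\phi(e_i)\phi(f_i)
\end{equation}
does not depend on the symplectic basis \cite{Arf}.

For a suitable symplectic basis, a given nondegenerate subspace is $\langle e_1,f_1,\dots,e_d,f_d\rangle$, and a given totally-isotropic subspace is $\langle e_1,\dots,e_d\rangle$. In particular $X$ is transitive on the subspaces of each kind and dimension.

\begin{lemma}\label{restrict}
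Let $U$ be a nonzero proper subspace of $V$.
\begin{enumerate}[(a)]
\item If $U$ is nondegenerate, then the types of $\phi_U$ and $\phi_{U^\perp}$ have product $\epsilon$ for all $\phi\in\Q^\epsilon$, and both $\Delta^+(U)$ and $\Delta^-(U)$ are nonempty.
\item If $U$ is totally-isotropic of dimension $d$, then $\{\phi_U\mid\phi\in\Q^\epsilon\}$ is the dual space $U^*$, unless $(d,\epsilon)=(n,-)$, when it is $U^*\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the basis as above. In (a), the sum \eqref{arf} splits as $\Arf(\phi_U)+\Arf(\phi_{U^\perp})$, and the two terms can be prescribed independently. In (b), prescribe $\phi_U\in U^*$ by its values on $e_1,\dots,e_d$. The remaining values of $\phi$ can be chosen to give \eqref{arf} either value, except when $d=n$ and $\phi_U=0$, in which case the sum is $0$.
\end{proof}

\section{Jordan--Steiner actions}\label{JS}

The group $X$ acts on $\Q$ by $\phi^g(x)=\phi(xg^{-1})$, preserving types. For $c\in V$, let $\phi+c$ denote the form $x\mapsto\phi(x)+B(x,c)$. Two members of $\Q$ differ by a linear functional and $B$ is nondegenerate, so $c\mapsto\phi+c$ is a bijection $V\to\Q$ for each $\phi\in\Q$. Moreover
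\begin{equation}\label{affine}
(\phi+c)^g=\phi^g+cg\qquad\text{for all }g\in X.
\end{equation}
For $c\neq0$, the \emph{transvection} with \emph{centre} $c$ is the involution $\tau_c\in X$ given by $x\mapsto x+B(x,c)c$. Since $\phi(x\tau_c)=\phi(x)+(\phi(c)+1)B(x,c)$, we have
\begin{equation}\label{tv}
\phi^{\tau_c}=\begin{cases}\phi+c&\text{if }\phi(c)=0,\\ \phi&\text{if }\phi(c)=1.\end{cases}
\end{equation}

\begin{lemma}\label{count}
A subgroup of $X$ has at least as many orbits on $V$ as it has on $\Q$.
\end{lemma}

\begin{proof}
If $g\in X$ fixes a form $\phi$, then by \eqref{affine} it fixes $\phi+c$ exactly when $cg=c$. So every $g\in X$ fixes at least as many vectors as forms. Now apply the orbit-counting lemma.
\end{proof}

\section{Strongly incidence-transitive codes}\label{sit}

In Sections~\ref{sit}--\ref{proof}, $\Gamma$ is an $X$-strongly incidence-transitive code in $J(\Q^\epsilon,k)$ with $1<k<|\Q^\epsilon|-1$. We fix $\Delta\in\Gamma$ and put $H=X_\Delta$. Thus $H$ is transitive on $\Delta\times\oD$, and $|\Delta|,|\oD|\geq2$. Each code in Constructions~\ref{nd} and~\ref{ti} is an $X$-orbit, so it suffices to recognise the one codeword $\Delta$.

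\begin{lemma}\label{parts}
If $H$ preserves a partition of $\Q^\epsilon$ with at least two parts, then $\Delta$ is a union of parts.
\end{lemma}

\begin{proof}
Otherwise some pair in $\Delta\times\oD$ lies within a part. By transitivity every such pair does, and then there is only one part.
\end{proof}

\begin{lemma}\label{key}
Let $D=\{c\in V\mid \phi+c\in\oD\text{ for some }\phi\in\Delta\}$.
\begin{enumerate}[(a)]
\item The set $D$ is a single $H$-orbit, and $\tau_c\in H$ for every nonzero $c\notin D$.
\item The group $H$ contains a transvection.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{affine}, the map $(\phi,\phi+c)\mapsto c$ from $\Delta\times\oD$ onto $D$ commutes with $H$, so $D$ is an orbit. If $\tau_c\notin H$, then $\tau_c$ moves some $\phi\in\Delta$ into $\oD$. The image is $\phi+c$ by \eqref{tv}, so $c\in D$.

(b) The sets $\Delta$, $\oD$ and $\Q^{-\epsilon}$ are nonempty and $H$-invariant, so $H$ has at least three orbits on $V$ by Lemma~\ref{count}. Hence some vector lies outside the two orbits $\{0\}$ and $D$, and (a) applies.
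\end{proof}

\section{Codes with reducible codeword stabilisers}\label{red}

\subsection{Nondegenerate subspaces}

We allow $H$ to interchange $U$ and $U^\perp$, as this will be needed for the class $\C_2$.

\begin{theorem}\label{thm:nd}
If $H$ preserves $\{U,U^\perp\}$ for some nonzero proper nondegenerate subspace $U$, then $\Gamma$ arises from Construction~\ref{nd}.
\end{theorem}

\begin{proof}
By Lemma~\ref{restrict}(a), $\{\Delta^+(U),\Delta^-(U)\}$ is a partition of $\Q^\epsilon$ into two nonempty parts, and $U^\perp$ gives the same partition. So $H$ preserves it, and $\Delta$ is one of the parts by Lemma~\ref{parts}. We cannot have $(n,\epsilon)=(2,+)$, since the parts then have sizes $9$ and $1$.
\end{proof}

\subsection{Totally-isotropic subspaces}

\begin{theorem}\label{thm:ti}
If a minimal nonzero $H$-invariant subspace $U$ is totally-isotropic, then $\Gamma$ arises from Construction~\ref{ti}.
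\end{theorem}

\begin{proof}
Let $d=\dim U$. If $(d,\epsilon)\neq(n,-)$, then the $H$-invariant sets $\Delta^0(U)$ and $\Delta^1(U)$ are nonempty by Lemma~\ref{restrict}(b), so they are the two $H$-orbits $\Delta$ and $\oD$ in some order.

Suppose that $(d,\epsilon)=(n,-)$. Then $\phi\mapsto\phi_U$ maps $\Q^-$ onto $U^*\setminus\{0\}$ and commutes with $H$. It has $2^n-1>1$ fibres, so by Lemma~\ref{parts} the images $A$ and $A'$ of $\Delta$ and $\oD$ partition $U^*\setminus\{0\}$. As $H$ is transitive on $A\times A'$, the sums $a+a'$ with $a\in A$ and $a'\in A'$ form one $H$-orbit of nonzero functionals. They therefore all lie in $A$ or all lie in $A'$, and by symmetry we may assume the latter. Then
\[
\{\lambda\in U^*\mid\lambda+A'=A'\}
\]
is an $H$-invariant subspace which contains $A$, and which misses $A'$ because $0\notin A'$. Its annihilator is a nonzero proper $H$-invariant subspace of $U$, contrary to minimality.
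\end{proof}

\section{Codes with irreducible codeword stabilisers}\label{irred}

One remark about transvections serves for both $\C_2$ and $\C_3$.

\begin{lemma}\label{family}
Let $\mathcal S$ be a set of subspaces of dimension at least $2$ which span $V$ and meet pairwise in $0$. If $\tau_c$ permutes $\mathcal S$, then one member of $\mathcal S$ contains $c$ and all the others lie in $c^\perp$.
\end{lemma}

\begin{proof}
Each $W\in\mathcal S$ contains a nonzero vector of the hyperplane $c^\perp$. This vector is fixed by $\tau_c$, so $W\tau_c=W$. If some $w\in W$ lies outside $c^\perp$, then $c=w+w\tau_c\in W$. This happens for at least one $W$ since $\mathcal S$ spans $V$, and for at most one since $c\neq0$.
\end{proof}

\subsection{\texorpdfstring{$\C_2$}{C2}-type codeword stabilisers}

\begin{theorem}\label{c2}
If $H$ preserves an orthogonal decomposition $V=V_1\perp\dots\perp V_t$ into $t\geq2$ nonzero nondegenerate subspaces, then $t=2$ and $\Gamma$ arises from Construction~\ref{nd}.
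\end{theorem}

\begin{proof}
Suppose that $t\geq3$, and choose nonzero $v_i\in V_i$. The vectors $v_1+v_2$ and $v_1+v_2+v_3$ have different numbers of nonzero components, so they lie in different $H$-orbits. By Lemma~\ref{key}(a), one of them is the centre of a transvection in $H$. But neither lies in any $V_i$, contradicting Lemma~\ref{family}. So $t=2$, and Theorem~\ref{thm:nd} applies.
\end{proof}

\subsection{\texorpdfstring{$\C_3$}{C3}-type codeword stabilisers}

\begin{theorem}\label{c3}
The group $H$ preserves no $b$-spread with $2\leq b\leq n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{key}(b), $H$ contains some $\tau_c$. If $H$ preserved such a spread, then by Lemma~\ref{family} all its members but one, say $W$, would lie in $c^\perp$. Then $V=W\cup c^\perp$, whereas no vector space is the union of two proper subspaces.
\end{proof}

\subsection{\texorpdfstring{$\C_8$}{C8}-type codeword stabilisers}

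\begin{theorem}\label{c8}
If $H$ fixes a form $\psi\in\Q$, then $H$ is reducible on $V$.
\end{theorem}

\begin{proof}
Write $\Delta=\psi+A$ and $\oD=\psi+A'$ with $A,A'\subseteq V$. By \eqref{affine}, $H$ preserves $A$ and $A'$ and is transitive on $A\times A'$. Hence $B$ is constant on $A\times A'$, and the sum of two distinct vectors of $A$ lies in $(A')^\perp$. Since $|A|,|A'|\geq2$, the $H$-invariant subspace $(A')^\perp$ is neither $0$ nor $V$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Suppose first that $H$ is reducible, and let $U$ be a minimal nonzero $H$-invariant subspace. Then $U\cap U^\perp$ is $0$ or $U$, so Theorem~\ref{thm:nd} or Theorem~\ref{thm:ti} gives the conclusion. If $H$ is irreducible and geometric, then it lies in a member of $\C_2$, $\C_3$ or $\C_8$. Theorems~\ref{c3} and~\ref{c8} exclude the last two classes, and in the first case $\Gamma$ arises from Construction~\ref{nd} by Theorem~\ref{c2}. \qed

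\section{Codes with arbitrary codeword stabilisers}\label{nongeom}

We now prove Theorem~\ref{full}. For $m\in\{2n+1,2n+2\}$, let $V_m$ be the space of even subsets of $\{1,\dots,m\}$ under symmetric difference, with each subset identified with its complement when $m$ is even. This is the \emph{fully deleted permutation module} for $S_m$. It has dimension $2n$ and carries the invariant symplectic form $B(x,y)=|x\cap y|\bmod2$. The transposition $(i\,j)$ acts as the transvection with centre $\{i,j\}$.

\begin{constr}\label{ten}
Let $V=V_{10}$, so that $n=4$. For each odd subset $S$ of $\{1,\dots,10\}$, the rule $\phi^S(x)=|x|/2+|x\cap S|\bmod 2$ defines a form in $\Q$. Two different subsets give the same form only if they are complementary, so all $256$ forms arise. Thus $S_{10}$ has three orbits on $\Q$, given by $|S|=1,3,5$, of sizes $10$, $120$ and $126$. As $|\Q^+|=136$, the first and last make up $\Q^+$. The $X$-images of the first orbit form a code in $J(\Q^+,10)$, and those of the last form a code in $J(\Q^+,126)$.
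\end{constr}

\subsection{The constructions give examples}

For the two infinite families the next lemma is due to \cite{BDIP}. We include a short proof based on Witt's theorem: for $\phi\in\Q$, every $\phi$-preserving linear bijection between subspaces of $V$ extends to an isometry of $\phi$ \cite[Section 2.1]{KL}. We also use the identity $\Arf(\phi+c)=\Arf(\phi)+\phi(c)$, obtained by expanding \eqref{arf}. It says that $\phi+c$ has the type of $\phi$ exactly when $\phi(c)=0$. In particular, by \eqref{tv}, $X$ is transitive on $\Q^+$ and on $\Q^-$.

\begin{lemma}\label{exist}
The codes of Constructions~\ref{nd}, \ref{ti} and~\ref{ten} are $X$-strongly incidence-transitive.
\end{lemma}

\begin{proof}
Each code is an $X$-orbit, so we need only consider $\Delta\times\oD$ for one codeword $\Delta$.

By Witt's theorem $X_\phi$ is transitive on the vectors $c$ with $\phi(c)=1$, so $X$ is transitive on $\Q^+\times\Q^-$. Applying this to $U$ and to $U^\perp$ shows that $\Sp(U)\times\Sp(U^\perp)$ is transitive on $\Delta^+(U)\times\Delta^-(U)$. This deals with Construction~\ref{nd}.

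In Construction~\ref{ti}, fix $\phi\in\Delta^0(U)$. Any other member of $\Delta^0(U)$ is $\phi+c$ with $\phi(c)=0$ and $c\in U^\perp$, and $\tau_c\in X_U$ maps $\phi$ to it. The members of $\Delta^1(U)$ are the forms $\phi+c$ with $\phi(c)=0$ and $c\notin U^\perp$. Given two such vectors $c$ and $c'$, choose $g\in\GL(U)$ with $B(ug,c')=B(u,c)$ for all $u\in U$, and extend $g$ to $U\oplus\langle c\rangle$ by $c\mapsto c'$. This map preserves $\phi$, so it extends to an element of $X$ which fixes $U$ and $\phi$ and maps $\phi+c$ to $\phi+c'$.

For Construction~\ref{ten}, note that $S_{10}$ is transitive on pairs consisting of a point and a partition of the ten points into two $5$-sets.
\end{proof}

\subsection{There are no other examples}

We use the following case of McLaughlin's classification \cite{McL}.

\begin{theorem}[McLaughlin]\label{mcl}
An irreducible subgroup of $X$ generated by transvections is $X$, or the stabiliser of a form in $\Q$, or a symmetric group $S_m$ with $m\in\{2n+1,2n+2\}$, where $(V,B)$ is identified with $V_m$.
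\end{theorem}

McLaughlin works in $\SL(V)$, but the symplectic forms in his list must here equal $B$. Indeed, the nonzero bilinear forms preserved by an irreducible group are nondegenerate, and if the group contains $\tau_c$ then they all give the same hyperplane $c^\perp$. So the sum of any two of them is degenerate, and hence zero.

\begin{proof}[Proof of Theorem~\ref{full}]
By Lemma~\ref{exist}, it remains to consider $\Gamma$, $\Delta$ and $H$ as in Section~\ref{sit}, with $\Gamma$ not arising from Construction~\ref{nd} or~\ref{ti}. By Sections~\ref{red} and~\ref{irred}, $H$ is irreducible, fixes no form in $\Q$, and preserves no decomposition as in Theorem~\ref{c2}. Let $T$ be the set of centres of transvections in $H$, and let $N\trianglelefteq H$ be generated by these transvections. The $H$-invariant set $T$ is nonempty by Lemma~\ref{key}(b), so it spans $V$.

We claim that $N$ is irreducible. Let $W$ be a minimal nonzero $N$-invariant subspace. Each $c\in T$ lies in $W$ or in $W^\perp$, because $W\tau_c=W$. Since $T$ spans $V$, some $c\in T$ lies in $W$ but not in $W^\perp$. By minimality, $W$ is nondegenerate and is spanned by $W\cap T$. Any other minimal $N$-invariant subspace $W'$ meets $W$ in $0$, so $W'=\langle W'\cap T\rangle\leq W^\perp$. Hence the $H$-images of $W$ form an orthogonal decomposition of $V$ preserved by $H$. It follows that $W=V$, as claimed.

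Two forms fixed by $N$ would differ by a nonzero fixed vector, and a unique fixed form would be fixed by $H$. So $N$ fixes no form in $\Q$. Also $N\neq X$, since $N$ preserves $\Delta$. By Theorem~\ref{mcl}, $N=S_m$ and $V=V_m$. Unless $m\equiv2\pmod4$, the rule $x\mapsto|x|/2\bmod2$ defines a form fixed by $N$. As $S_6=\Sp_4(2)$, we conclude that $m=10$ or $m\geq14$, with $m$ even.

Call $\min(|x|,m-|x|)$ the \emph{weight} of $x\in V$. All vectors of weight $2$ lie in $T$. Conversely, let $c\in T$, and let $x=\{i,j\}$ with $i\in c$ and $j\notin c$. Then $x\tau_c=x+c$ has the same weight as $c$, and it has weight $2$ because $\tau_c\in S_m$. So $T$ is exactly the set of vectors of weight $2$.

If $m\geq14$, then there are vectors of weights $4$ and $6$, and by Lemma~\ref{key}(a) they lie in a single $H$-orbit. This is impossible, since the former are sums of two members of $T$ and the latter are not. Hence $m=10$. Finally, $\Delta$ is a nonempty proper $S_{10}$-invariant subset of $\Q^\epsilon$, so $\epsilon=+$ and $\Delta$ is the orbit of size $10$ or $126$ in Construction~\ref{ten}.
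\end{proof}

\end{document}
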